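\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Zee}{\mathbf{Z}}
\newcommand{\Que}{\mathbf{Q}}
\newcommand{\Zhat}{\widehat{\Zee}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\gotha}{\mathfrak{a}}
\newcommand{\gothp}{\mathfrak{p}}
\newcommand{\gothq}{\mathfrak{q}}
\newcommand{\tto}{\longrightarrow}
\newcommand{\iso}{\cong}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Minimal abelian Galois groups by extraction of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2012, Angelakis and Stevenhagen gave a finite test on the class group of an
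imaginary quadratic field $K$ that guarantees its absolute abelian Galois group
$A_K$ to be $\Zhat^2\times\prod_{n\ge1}\Zee/n\Zee$. Their proof rests on a
study of cyclotomic towers and of the splitting of group extensions. In this
paper, we obtain the theorem from a change of generators: we write the inertial
part of $A_K$ as a product of procyclic groups and replace, at each prime, at
most two generators by roots of them. The same substitution shows that
$\Que(\sqrt{-30})$ has this Galois group although it fails the test.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

By the Neukirch--Uchida theorem \cite[Chapter XII, \S2]{NSW}, one can recover a
number field $K$ from its absolute Galois group. One cannot recover it from the
abelian quotient $A_K=\Gal(K^{\mathrm{ab}}/K)$. The first examples of this were
imaginary quadratic fields, found by Onabe \cite{On} with the help of Kubota's
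computation \cite{Ku} of the Ulm invariants of the character group of~$A_K$.

Angelakis and Stevenhagen \cite{AS} identified the group behind such examples.
For every prime $p$, they define a computable linear map $\phi_p$ from the
$p$-torsion of the class group to a plane over $\FF_p$. Their main result
\cite[Theorems 4.1, 4.4 and~5.1]{AS} states that if
$K\ne\Que(i),\Que(\sqrt{-2})$ is imaginary quadratic and all $\phi_p$ are
injective, then $A_K$ is isomorphic to the \emph{minimal} group
$$
G=\Zhat^2\times\prod_{n\ge1}\Zee/n\Zee.
$$
To prove it, they determine the inertial part $U_K$ of $A_K$ by analyzing the
cyclotomic towers over $K$ and applying Chebotarev's theorem twice. They then
push out the extension $U_K\subset A_K$, compute its classes in Ext-groups, show
that a totally nonsplit extension of a finite group by a free module is free,
and split a second extension to return to~$A_K$. Gras \cite{Gr} extended the
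result to other number fields, under the Leopoldt conjecture, using the same
analysis of cyclotomic towers and the theory of abelian $p$-ramification.
De Smit and Solomatin \cite{dSS} take the results of \cite{AS} as given and
study the groups $A_K$ that are not minimal.

In this paper, we prove the theorem by writing down generators. The $p$-part of
$U_K$ is a product of procyclic groups, and the $p$-part of $A_K$ arises from it
by adjoining roots of a few elements. If $\phi_p$ is injective, these elements
can be taken as generators of factors $\Zee_p$, and adjoining a root of a
generator to $\Zee_p$ yields $\Zee_p$ again. This observation
(Lemma~\ref{lemma:roots}) replaces all of the extension theory. The cyclotomic
towers and both applications of Chebotarev's theorem are replaced by one
application of Dirichlet's theorem. Beyond that, we use only the idelic
description of $A_K$ and the $p$-adic logarithm.

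Several ingredients come from \cite{AS}, and are proved again here: the
recognition of $\prod_n\Zee/n\Zee$ by counting cyclic factors, which is done
there with Dirichlet's theorem for the field $\Que$; the removal of the global
roots of unity at an auxiliary prime; and the idele computation behind
\eqref{eq:power} below. We do not reprove the auxiliary results of
\cite[\S3]{AS} for number fields of arbitrary degree, as the theorem does not
need them.

The final section is not part of the proof. It uses the fact that our
substitution applies to generators of finite order as well, and shows that the
converse of the theorem announced in \cite{AS} needs an extra hypothesis at the
prime~$2$.

\section{Galois groups as products of procyclic groups}
\label{S:products}

Let $K$ be an imaginary quadratic field, with discriminant $D$, ring of integers
$\Ocal$, unit group $\mu_K$ and class group $\Cl_K$. Class field theory
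identifies $A_K$ with $\Khat^*/K^*$, where $\Khat^*$ is the group of finite
ideles. Passing from an idele to its ideal gives the exact sequence
\begin{equation}
\label{eq:cft}
1\to U_K=\Ohat^*/\mu_K\tto A_K\overset{\psi}{\tto}\Cl_K\to1,
\end{equation}
in which $\Ohat^*=\prod_{\gothp}\Ocal_{\gothp}^*$ is the product of the local
unit groups.

Every profinite abelian group $A$ is the product of its pro-$p$-parts $A(p)$,
and taking $p$-parts is exact, so we can work with one prime $p$ at a time. For
$x\in A(p)$, we write $\gen{x}=x^{\Zee_p}$ for the closed subgroup generated
by~$x$. It is either finite or isomorphic to~$\Zee_p$.

Call a group \emph{full} at $p$ if it is a countable product of finite cyclic
$p$-groups in which every order $p^k>1$ occurs infinitely often. Any two such
groups are isomorphic, as we can match their nontrivial factors, and a full
product remains full if finitely many factors are added or deleted. The
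$p$-part of $\prod_n\Zee/n\Zee$ is full. To prove $A_K\iso G$, we therefore have
to write each $A_K(p)$ as the product of $\Zee_p^2$ and a full group. We will do
so for $U_K(p)$, and transfer the decomposition with the following lemma.

\begin{lemma}
\label{lemma:roots}
Let $U$ be an open subgroup of an abelian pro-$p$-group $A$. Suppose that $A/U$
is the direct product of cyclic groups of orders $n_1,n_2\ge1$ generated by the
images of $x_1,x_2\in A$, and that
$$
U=\gen{x_1^{n_1}}\times\gen{x_2^{n_2}}\times V
$$
for a closed subgroup $V$. Then we have $A=\gen{x_1}\times\gen{x_2}\times V$.
\end{lemma}

\begin{proof}
The subgroup $\gen{x_1}\gen{x_2}V$ contains $U$ and maps onto $A/U$, so it
equals~$A$. A relation $x_1^{a_1}x_2^{a_2}v=1$ with $a_j\in\Zee_p$ and $v\in V$
yields $a_j\in n_j\Zee_p$ upon reduction modulo~$U$. It is then a relation
between the three factors of $U$, so its three terms are trivial. By
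compactness, the decomposition is topological.
\end{proof}

\section{Generators for the inertial part}
\label{S:inertial}

Write $T_{\gothp}$ for the finite cyclic group of roots of unity in
$K_{\gothp}$, and put
$$
T_K=\prod_{\gothp}T_{\gothp}\subset\Ohat^*,\qquad T=T_K/\mu_K\subset U_K.
$$
The $p$-adic logarithm maps $\Ocal_p^*=\prod_{\gothp\mid p}\Ocal_{\gothp}^*$
onto a compact open subgroup of $K\otimes\Que_p\iso\Que_p^2$, with kernel
$T_p=\prod_{\gothp\mid p}T_{\gothp}$. Hence $M_p=\Ocal_p^*/T_p$ is isomorphic to
$\Zee_p^2$, and it is the $p$-part of $U_K/T=\prod_\ell M_\ell$. Let
$$
\pi_p\colon U_K\tto M_p/M_p^p\iso\FF_p^2
$$
be the projection. It is surjective on $U_K(p)$. If $u_1,u_2\in U_K(p)$ are
\emph{any} two elements with independent images under $\pi_p$, then they map to
a $\Zee_p$-basis of $M_p=U_K(p)/T(p)$, since a matrix over $\Zee_p$ that is
invertible modulo $p$ is invertible. This means that we have
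\begin{equation}
\label{eq:basis}
U_K(p)=\gen{u_1}\times\gen{u_2}\times T(p),
\qquad \gen{u_1}\iso\gen{u_2}\iso\Zee_p.
\end{equation}
It remains to identify the last factor.

\begin{lemma}
\label{lemma:full}
For $K\ne\Que(i),\Que(\sqrt{-2})$ and every prime $p$, the product
$T_K(p)=\prod_{\gothp}T_{\gothp}(p)$ is full, and so is its quotient $T(p)$.
\end{lemma}

\begin{proof}
Let $k\ge1$. If an odd prime $q\equiv1+p^k\bmod p^{k+1}$ splits in $K$, and
$\gothq$ lies over $q$, then $T_{\gothq}$ has order $q-1$, so $T_{\gothq}(p)$
has order~$p^k$. By Dirichlet's theorem, there are infinitely many such $q$ if
the congruence is compatible with the condition $\chi(q)=1$, where $\chi$ is the
quadratic character modulo $D$ belonging to~$K$.

For odd $p$ we have $p^2\nmid D$, so we may add the congruence
$q\equiv1\bmod D$. For $p=2$, we use that $D\ne-4,-8$ has an odd prime factor
$\ell$. As $\chi$ is the product of the Legendre symbol modulo $\ell$ and a
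character modulo $D/\ell$, we can first fix $q$ modulo $2^{k+1}D/\ell$, and then
choose it modulo $\ell$ so that $\chi(q)=1$. Thus the product is full.

If $\mu_K(p)$ is nontrivial, we now know that some factor $T_{\gothq}(p)$ has
the same order as $\mu_K(p)$. Then $\mu_K(p)$ projects isomorphically onto this
factor, so $T(p)$ is isomorphic to the product of the other factors.
\end{proof}

Together, \eqref{eq:basis} and Lemma~\ref{lemma:full} show that $U_K\iso G$ for
all $K\ne\Que(i),\Que(\sqrt{-2})$.

\section{Generators for minimal Galois groups}
\label{S:minimal}

The maps occurring in the criterion of \cite{AS} are the homomorphisms
$$
\phi_p\colon\Cl_K[p]\tto M_p/M_p^p=\Ocal_p^*/T_p(\Ocal_p^*)^p,
\qquad [\gotha]\longmapsto\alpha,
$$
where $\gotha$ is chosen coprime to $p$ and $\alpha$ generates $\gotha^p$. Other
choices change $\alpha$ by a root of unity and the $p$-th power of a unit
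at~$p$, so $\phi_p$ is well defined. It is trivially injective if $p$ does not
divide the class number.

These maps record the $p$-th powers that land in $U_K$: for every $x\in A_K$
with $\psi(x)\in\Cl_K[p]$, we have
\begin{equation}
\label{eq:power}
\pi_p(x^p)=\phi_p(\psi(x))^{-1}.
\end{equation}
Indeed, represent $x$ by an idele $\xi$ whose ideal $\gotha$ is coprime to $p$,
and let $\alpha$ generate $\gotha^p$. Then $\xi^p\alpha^{-1}\in\Ohat^*$
represents $x^p$, and the component of $\xi$ at $p$ lies in $\Ocal_p^*$.

\begin{theorem}[Angelakis--Stevenhagen]
\label{thm:main}
Let $K\ne\Que(i),\Que(\sqrt{-2})$ be an imaginary quadratic field, and suppose
that $\phi_p$ is injective for all primes $p$ dividing its class number. Then
there is an isomorphism of profinite groups
$$
A_K\iso\Zhat^2\times\prod_{n\ge1}\Zee/n\Zee.
$$
More precisely, $A_K(p)\iso G(p)$ holds for each individual prime $p$ for which
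$\phi_p$ is injective.
\end{theorem}

\begin{proof}
Write $\Cl_K(p)=\gen{c_1}\times\dots\times\gen{c_r}$, with $r\ge0$ and $c_j$ of
order $n_j>1$, and lift each $c_j$ to an element $x_j\in A_K(p)$. The classes
$c_j^{n_j/p}$ form a basis of $\Cl_K[p]$, so by \eqref{eq:power} and the
injectivity of $\phi_p$, the vectors
$$
\pi_p\bigl(x_j^{n_j}\bigr)=\phi_p\bigl(c_j^{n_j/p}\bigr)^{-1}
$$
are independent in $\FF_p^2$. In particular, we have $r\le2$. Complete them to a
basis by choosing $x_j\in U_K(p)$ and $n_j=1$ for $r<j\le2$. Now
\eqref{eq:basis} reads
$$
U_K(p)=\gen{x_1^{n_1}}\times\gen{x_2^{n_2}}\times T(p),
$$
and Lemma~\ref{lemma:roots} turns this into
$$
A_K(p)=\gen{x_1}\times\gen{x_2}\times T(p).
$$
The first two factors are infinite, hence isomorphic to $\Zee_p$, and the third
is full by Lemma~\ref{lemma:full}.
\end{proof}

Note that the lifts $x_j$ were arbitrary, and that the proof provides an
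explicit isomorphism $A_K\to U_K$. On $p$-parts, it sends $x_j$ to $x_j^{n_j}$
and is the identity on $T(p)$.

In \cite[Theorem 4.4]{AS}, the hypothesis is phrased in terms of the sequence
\begin{equation}
\label{eq:quotient}
1\to U_K/T\tto A_K/T\tto\Cl_K\to1,
\end{equation}
which is required to be \emph{totally nonsplit}, that is, not to split over any
nontrivial subgroup of $\Cl_K$. We have had no use for this sequence, but
\eqref{eq:power} also yields the equivalence of the two hypotheses
\cite[Theorem 5.1]{AS}. That this equivalence needs no homological algebra is
already remarked in \cite[\S5]{AS}.

\begin{lemma}
\label{lemma:equiv}
The maps $\phi_p$ are all injective if and only if \eqref{eq:quotient} is
totally nonsplit.
\end{lemma}

\begin{proof}
It suffices to consider splitting over subgroups of prime order. Let
$c=\psi(x)$ have prime order~$p$. The sequence splits over $\gen{c}$ if and only
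if $(xu)^p\in T$ for some $u\in U_K$, that is, if and only if $x^p$ becomes a
$p$-th power in $U_K/T=\prod_\ell M_\ell$. As $M_\ell=M_\ell^p$ for $\ell\ne p$,
this means $\pi_p(x^p)=1$, or $\phi_p(c)=1$.
\end{proof}

\section{Exceptional behavior at 2}
\label{S:converse}

The remark following \cite[Theorem 4.4]{AS} states that, conversely, $A_K\iso G$
forces \eqref{eq:quotient} to be totally nonsplit. The proof is deferred to the
thesis \cite{An}. What follows concerns the statement made in that remark; we
have not compared it with the formulation in the thesis. The statement does hold
if we exclude three $2$-adic completions.

\begin{theorem}
\label{thm:converse}
Let $K$ be an imaginary quadratic field for which $K\otimes\Que_2$ is not one of
$\Que_2(i)$, $\Que_2(\sqrt2)$, $\Que_2(\sqrt{-2})$. Then $A_K$ is isomorphic to
$G$ if and only if all maps $\phi_p$ are injective.
\end{theorem}

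\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, note that $K$ has a
prime over $2$ at which none of $-1$, $2$, $-2$ is a square. For such a field,
the Grunwald--Wang theorem \cite[Chapter X, Theorem 1]{AT} states, for every
$n\ge1$, that an element of $K^*$ that is an $n$-th power in all completions is
an $n$-th power in $K^*$. So if an idele $\xi$ satisfies $\xi^n\in K^*$, we have
$\xi^n=\beta^n$ with $\beta\in K^*$, and $\xi/\beta\in T_K$. Thus $T$ contains
the torsion subgroup of $A_K$. Being closed and having dense torsion, it is the
closure of that subgroup. An isomorphism $A_K\iso G$ therefore induces
$A_K/T\iso\Zhat^2$. This group is torsion-free, so \eqref{eq:quotient} is
totally nonsplit, and Lemma~\ref{lemma:equiv} applies.
\end{proof}

In the excluded cases, Wang's element $16$ \cite{Wa} is an $8$-th power in every
completion of $K$. It is known that the special case of the Grunwald--Wang
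theorem can cause a discrepancy of index $2$ in this setting
(cf.\ \cite[\S3]{Gr}). For us, it provides a root of a generator of
\emph{finite} order, to which Lemma~\ref{lemma:roots} applies equally well.

\begin{theorem}
\label{thm:example}
For $K=\Que(\sqrt{-30})$, the map $\phi_2$ is not injective, but $A_K$ is
isomorphic to~$G$.
\end{theorem}

\begin{proof}
The reduced forms of discriminant $-120$ are $aX^2+(30/a)Y^2$ for $a=1,2,3,5$.
So $\Cl_K$ is a Klein four-group, whose nontrivial elements are the classes of
the ramified primes $\gothp_2$, $\gothp_3$ and $\gothp_5$. By
Theorem~\ref{thm:main}, only $A_K(2)$ has to be determined.

The generator $-15$ of $(\gothp_3\gothp_5)^2$ is a square in $\Que_2$. It
follows that $\phi_2$ kills $[\gothp_3\gothp_5]=[\gothp_2]$, and that
$K_{\gothp_2}=\Que_2(\sqrt2)$. An odd integer is a square in this field only if
it is $1\bmod8$. Hence we have $T_2=\{\pm1\}$, and $\phi_2([\gothp_5])$ is
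nontrivial because $\pm5$ are nonsquares. Lift $[\gothp_5]$ to $x\in A_K(2)$. By
\eqref{eq:power} and \eqref{eq:basis}, there exists $u$ with
$$
U_K(2)=\gen{x^2}\times\gen{u}\times T(2),\qquad \gen{x^2}\iso\gen{u}\iso\Zee_2.
$$

At every odd prime, as at $\gothp_2$, one of $2$, $-2$, $-1$ is a local square.
We can therefore choose an idele $w$ with all components in
$\{\sqrt2,\sqrt{-2},1+i\}$, taking these three values, in this order, at
$\gothp_2$, $\gothp_3$ and $\gothp_5$. The ideal of $w$ is $\gothp_2$, and
$t=w^2/2$ is an element of order $4$ in $T_K$. In $A_K$ we have $w^2=t$, so $w$
defines a lift of $[\gothp_2]$ to $A_K(2)$ of finite order.

In the group $T_{\gothp_3}(2)\times T_{\gothp_5}(2)=\gen{-1}\times\gen{i}$ of
order $8$, the elements $-1$ and $t$ have images $(-1,-1)$ and $(-1,i)$, and
these generate it. As $-1$ and $t$ have orders $2$ and $4$, we obtain
$$
T_K(2)=\gen{-1}\times\gen{t}\times V,\qquad
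V=\prod_{\gothp\nmid15}T_{\gothp}(2),
$$
where $V$ is full by Lemma~\ref{lemma:full}. Thus
$U_K(2)=\gen{x^2}\times\gen{u}\times\gen{w^2}\times V$, and
Lemma~\ref{lemma:roots}, applied to $x$ and $w$, yields
$$
A_K(2)=\gen{x}\times\gen{u}\times\gen{w}\times V
\iso\Zee_2^2\times\Zee/8\Zee\times V.
$$
Since $\Zee/8\Zee\times V$ is full, this group is isomorphic to $G(2)$.
\end{proof}

\begin{remark*}
Contrary to the conclusion drawn at the end of \cite[\S6]{AS}, a field with
minimal Galois group can thus have a noncyclic $2$-class group. Moreover, $w$ is
a torsion element of $A_K$ outside $U_K$. The subgroup $T$ of $U_K$ and the
closure of the torsion subgroup of $A_K$, which are identified in
\cite[Theorem 2]{dSS}, are therefore distinct for this field.
\end{remark*}

\end{document}
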